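# Critical exponents of complex Hadamard powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the map $re^{i\theta}\mapsto r^\alpha e^{i\beta\theta}$, applied entrywise, preserves positive semidefiniteness of complex $n\times n$ matrices. Previously the answer was known for $n\le3$, and the critical exponent also for $(n,\beta)=(4,0)$. In every dimension we determine the set of admissible $\alpha$ for all but finitely many $\beta$. For $n\le7$ we determine it for all $\beta$, which proves a conjecture of Zhan in these dimensions. In general we raise the known lower bound on the critical exponent from $|\beta|+\sqrt{8n}-O(1)$ to $|\beta|+n-O(1)$, and lower the upper bound from $|\beta|+2n-6$ to less than $|\beta|+4n/3$.

## 1. Introduction

Let $\mathbb P_n$ be the cone of complex positive semidefinite $n\times n$ matrices. For $\alpha\in\mathbb R$ and $\beta\in\mathbb Z$ put
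$$\Psi_{\alpha,\beta}(z)=|z|^\alpha(z/|z|)^\beta\quad(z\ne0),\qquad \Psi_{\alpha,\beta}(0)=0 .$$
Square brackets denote entrywise application. Define
$$\mathcal H(n,\beta)=\{\alpha>0:\ \Psi_{\alpha,\beta}[A]\in\mathbb P_n\text{ for all }A\in\mathbb P_n\}.$$
The *critical exponent* is $\kappa(n,\beta)=\inf\{\alpha:[\alpha,\infty)\subseteq\mathcal H(n,\beta)\}$. By the Schur product theorem, $\mathcal H(n,\beta)$ always contains
$$\mathcal S_\beta=\{|\beta|,|\beta|+2,|\beta|+4,\dots\}\setminus\{0\}.$$

### Previous results

For matrices with nonnegative entries, FitzGerald and Horn [2] proved that $x^\alpha$ ($\alpha>0$) preserves positivity exactly when $\alpha$ is an integer or $\alpha\ge n-2$. For real matrices the answer is due to Bhatia and Elsner [3], Hiai [4], and Guillot, Khare and Rajaratnam [5].

**Real case.** *Let $\alpha>0$ and $\beta\in\{0,1\}$. Then $\Psi_{\alpha,\beta}$ preserves real positive semidefinite $n\times n$ matrices if and only if $\alpha\in\mathcal S_\beta\cup[n-2,\infty)$.*

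In 2001 Zhan conjectured that the results of FitzGerald and Horn extend to $\Psi_{\alpha,1}$ on complex matrices (see the acknowledgments of [4]). By *Zhan's conjecture* we mean the statement about positivity, namely $\mathcal H(n,1)=\mathcal S_1\cup[n-2,\infty)$.

The best bounds I know of in the complex case are those of Guillot, Khare and Rajaratnam [1, Theorem C]. For $n\ge3$,
$$\max\Big\{n-2,\ |\beta|+2\Big\lfloor\tfrac{\sqrt{8n+1}-5}{2}\Big\rfloor\Big\}\le\kappa(n,\beta)\le\max\{n-2,\ |\beta|+2n-6\}.\tag{1}$$
These bounds agree only for $n=3$ and for $(n,\beta)=(4,0)$. Later fixed-dimension results do not cover these non-holomorphic functions. This applies to the work on polynomials and sums of powers in [6, 7], and to the recent characterization by Bouthat and Guillot [8] of all preservers on positive real intervals.

### New results

Put
$$L(n,\beta)=\max\Big\{n-2,\ |\beta|+2\Big\lfloor\frac{n-3}{2}\Big\rfloor\Big\}.$$

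**Theorem 1.** *Let $n\ge3$ and $\beta\in\mathbb Z$.*

**(a)** *We have $\mathcal H(n,\beta)\subseteq\mathcal S_\beta\cup[L(n,\beta),\infty)$. In particular, $\kappa(n,\beta)\ge L(n,\beta)$.*

**(b)** *If $|\beta|\ge12\lceil n/2\rceil$, then $\mathcal H(n,\beta)=\mathcal S_\beta\cup[L(n,\beta),\infty)$.*

**(c)** *The same equality holds for every $\beta$ when $n\le7$, and also for $(n,\beta)=(8,0)$. In particular, Zhan's conjecture holds for $n\le7$.*

**(d)** *For all $n$ and $\beta$,*
$$\kappa(n,\beta)\le|\beta|+2\lceil 2n/3\rceil-2<|\beta|+\tfrac43n .$$

Part (a) replaces the square root in (1) by a linear term, and (b) shows that this term is optimal in every dimension. Part (c), with (F1) below, strictly improves the upper bound in (1) for $5\le n\le8$ and all $\beta$. Part (d) does so for every $n\ge9$.

I expect equality in (a) for all $n$ and $\beta$, but I do not prove this. In particular, Zhan's conjecture remains open for $n\ge8$.

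The sufficiency proofs iterate the Schur complement argument of FitzGerald and Horn. The new point is to keep the whole $m$-th real derivative of $\Psi_{\alpha,\beta}$ together as a multilinear form, so that its positive terms can compensate for its negative ones. This reduces the problem to inequalities for short exponential sums on the Boolean cube.

### Conventions

We write $[m]=\{1,\dots,m\}$, $(x)_k=x(x-1)\cdots(x-k+1)$ and $\binom xk=(x)_k/k!$. We set $\binom x0=1$ and $\binom x{-1}=0$.

Complex conjugation gives $\mathcal H(n,-\beta)=\mathcal H(n,\beta)$, so we assume $\beta\ge0$ in proving Theorem 1. Throughout,
$$p=\frac{\alpha+\beta}2,\qquad q=\frac{\alpha-\beta}2,$$
so that $\Psi_{\alpha,\beta}(z)=z^p\bar z^{\,q}$. We use two elementary facts.

* **(F1)** If $\alpha\in\mathcal H(n,\beta)$, then $\alpha+1\in\mathcal H(n,\beta\pm1)$ and $\alpha+2\in\mathcal H(n,\beta)$. To see this, take Schur products with $A$ and $\bar A$.
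* **(F2)** $\mathcal H(n,\beta)$ is closed in $(0,\infty)$, and $\mathcal H(n+1,\beta)\subseteq\mathcal H(n,\beta)$.

## 2. The lower bound: proof of Theorem 1(a)

We use test matrices built from roots of unity, as Bhatia and Elsner [3] did in the real case.

Let $\alpha>0$, and suppose that $\alpha\notin\mathcal S_\beta$ and $\alpha<\beta+2\lfloor(n-3)/2\rfloor$. Then $q$ is not a nonnegative integer, and $q<\lfloor(n-3)/2\rfloor$. Put $K=1$ if $q<0$, and $K=\lceil q\rceil+1$ otherwise. Then
$$\binom qK<0,\qquad N:=2K+1\le n .$$

Let $\omega=e^{2\pi i/N}$ and $e_d=(\omega^{dj})_{j=1}^N$. For $0<\varepsilon<1$ let $A=e_0e_0^*+\varepsilon e_1e_1^*\in\mathbb P_N$. The binomial series gives
$$\Psi_{\alpha,\beta}[A]=\sum_{a,b\ge0}\binom pa\binom qb\varepsilon^{a+b}\,e_{a-b}e_{a-b}^* .$$
We have $e_{-K}^*e_{a-b}=0$ unless $a-b\equiv-K\pmod N$. The only such pair with $a+b\le K$ is $(a,b)=(0,K)$. Hence
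$$e_{-K}^*\Psi_{\alpha,\beta}[A]e_{-K}=N^2\binom qK\varepsilon^K+O(\varepsilon^{K+1}),$$
which is negative for small $\varepsilon$. By (F2), $\alpha\notin\mathcal H(n,\beta)$.

For $\beta\ge2$ we have $L(n,\beta)=\beta+2\lfloor(n-3)/2\rfloor$, so this proves (a). For $\beta\in\{0,1\}$ we have $L(n,\beta)=n-2$, and (a) follows from the real case. ∎

## 3. Reduction to the Boolean cube

Call a function $g$ on the subsets of $[m]$ an *$r$-term function* if
$$g(S)=\sum_{\nu=1}^r c_\nu\prod_{i\in S}w_{i\nu},\qquad c_\nu\in\mathbb C,\quad |w_{i\nu}|=1 .$$
Let $E_k$ be the average of $|g(S)|^2$ over the sets of size $k$. Define
$$W_k=\binom p{m-k}\binom qk,\qquad Q(g)=\sum_{k=0}^mW_kE_k=\frac1{m!}\sum_{S\subseteq[m]}(p)_{m-|S|}(q)_{|S|}\,|g(S)|^2 .$$
For the given $p$ and $q$, say that **$R(m,r)$ holds** if $Q(g)\ge0$ for every $r$-term function $g$ on the subsets of $[m]$. This is automatic when all $W_k\ge0$.

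**Proposition 2.** *If $\alpha>n-2$ and $R(m,n-m)$ holds for $0\le m\le n-2$, then $\alpha\in\mathcal H(n,\beta)$.*

*Proof.* For $z,h_1,\dots,h_m\in\mathbb C$ put
$$F_m(z;h_1,\dots,h_m)=\sum_{S\subseteq[m]}(p)_{m-|S|}(q)_{|S|}\,\Psi_{\alpha-m,\ \beta-m+2|S|}(z)\prod_{i\notin S}h_i\prod_{i\in S}\bar h_i .$$
Thus $F_0=\Psi_{\alpha,\beta}$. For real $t$ with $z+th\neq0$,
$$\frac d{dt}F_m(z+th;h_1,\dots,h_m)=F_{m+1}(z+th;h_1,\dots,h_m,h).$$

If $m<\alpha$, the fundamental theorem of calculus applies on $0\le t\le1$ even when the segment meets $0$. Indeed, $F_m$ is continuous in $z$, and $F_{m+1}=O(|z|^{\alpha-m-1})$ with exponent greater than $-1$. A segment with $h\ne0$ meets $0$ at most once, and the case $h=0$ is trivial.

Given $A\in\mathbb P_r$, let $\zeta$ be its last column divided by $\sqrt{a_{rr}}$, with $\zeta=0$ if $a_{rr}=0$. As in [2], the Schur complement $B=A-\zeta\zeta^*$ lies in $\mathbb P_r$ and has zero last row and column. For $m<\alpha$ we obtain, entrywise,
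$$F_m[A;B_1,\dots,B_m]=F_m[\zeta\zeta^*;B_1,\dots,B_m]+\int_0^1F_{m+1}[\zeta\zeta^*+tB;B_1,\dots,B_m,B]\,dt.\tag{2}$$

We prove by downward induction on $m=n-1,\dots,0$ that
$$F_m[A;B_1,\dots,B_m]\in\mathbb P_{n-m}\qquad\text{for all }A,B_1,\dots,B_m\in\mathbb P_{n-m}.$$
The case $m=0$ is the proposition.

For $m=n-1$ the matrices are nonnegative scalars. The value is $0$ if $A=0$, and otherwise it is $(\alpha)_{n-1}A^{\alpha-n+1}B_1\cdots B_{n-1}\ge0$.

Now let $m\le n-2$ and $r=n-m$. The integrand in (2) has zero last row and column, because $B$ does. Its remaining block is positive semidefinite by induction.

It remains to treat the first term on the right of (2). It is additive in each $B_i$, so we may assume $B_i=b_ib_i^*$ with $b_i=(b_{i\nu})_{\nu=1}^r$. The functions $\Psi$ are multiplicative and commute with conjugation. The term therefore equals $\sum_S(p)_{m-|S|}(q)_{|S|}\,v_Sv_S^*$, where
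$$v_S(\nu)=\Psi_{\alpha-m,\ \beta-m+2|S|}(\zeta_\nu)\prod_{i\notin S}b_{i\nu}\prod_{i\in S}\bar b_{i\nu}=v_\emptyset(\nu)\prod_{i\in S}w_{i\nu}.$$
Here $w_{i\nu}=\zeta_\nu\bar b_{i\nu}/(\bar\zeta_\nu b_{i\nu})$ if $\zeta_\nu b_{i\nu}\ne0$, and $w_{i\nu}=1$ otherwise. For $x\in\mathbb C^r$, the function $g(S)=x^*v_S$ is thus an $r$-term function. Hence
$$x^*F_m[\zeta\zeta^*;B_1,\dots,B_m]\,x=m!\,Q(g)\ge0. \qquad ∎$$

The case $m=0$ of (2) also gives the following extension of [1, Proposition 6.6].

**Lemma 3.** *Suppose $\alpha>1$, $\alpha\ge\beta\ge0$, and $\alpha-1\in\mathcal H(n-1,\beta-1)\cap\mathcal H(n-1,\beta+1)$. Then $\alpha\in\mathcal H(n,\beta)$.*

*Proof.* The matrix $\Psi_{\alpha,\beta}[\zeta\zeta^*]$ is positive semidefinite. With $X=\zeta\zeta^*+tB$, the integrand in (2) is
$$p\,\Psi_{\alpha-1,\beta-1}[X]\circ B+q\,\Psi_{\alpha-1,\beta+1}[X]\circ\bar B .$$
It vanishes outside the leading $(n-1)\times(n-1)$ block, and $p,q\ge0$. So it is positive semidefinite by the Schur product theorem. ∎

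## 4. Two inequalities for $r$-term functions

The first inequality bounds the high levels of $g$ by its lowest $r$ levels. Its constants are those of polynomial extrapolation from $0,1,\dots,r-1$. They also occur in the one-variable thresholds of [6].

**Lemma 4.** *If $g$ is an $r$-term function on the subsets of $[m]$ and $r\le k\le m$, then*
$$\sqrt{E_k}\le\sum_{l=0}^{r-1}\binom kl\binom{k-l-1}{r-1-l}\sqrt{E_l}.$$

*Proof.* For $r\ge1$ and $k\ge r-1$, define polynomials in $x_1,\dots,x_k$ by
$$\Gamma_{k,1}=1,\qquad \Gamma_{r-1,r}=x_1\cdots x_{r-1},\qquad \Gamma_{k,r}=\Gamma_{k-1,r}+(1+x_k)\Gamma_{k-1,r-1}\quad(k\ge r\ge2).$$
Then $\Gamma_{k,r}=\sum_{T\subseteq[k],\,|T|<r}\gamma_T\prod_{i\in T}x_i$ with all $\gamma_T\ge0$. Moreover,
$$\sum_{|T|=l}\gamma_T=\binom kl\binom{k-l-1}{r-1-l}\qquad(0\le l<r).\tag{3}$$
This is clear in the two initial cases. The induction step is Pascal's rule, used twice:
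$$\binom{k-1}l\left[\binom{k-l-2}{r-1-l}+\binom{k-l-2}{r-2-l}\right]+\binom{k-1}{l-1}\binom{k-l-1}{r-1-l}=\binom kl\binom{k-l-1}{r-1-l}.$$

We claim that, given $r$ points of $\mathbb C^k$ with unimodular coordinates, there is a polynomial $P$ with two properties:

* $P$ agrees with $x_1\cdots x_k$ at these points;
* each coefficient of $P$ is bounded in modulus by the corresponding coefficient of $\Gamma_{k,r}$.

For $r=1$ take a constant, and for $k=r-1$ take the monomial itself. Otherwise let $\xi$ be the $k$-th coordinate of the $r$-th point. By induction, choose $P_1$ and $P_2$ for the monomial $x_1\cdots x_{k-1}$, where $P_1$ serves all $r$ points and $P_2$ serves the first $r-1$. Then $P=\xi P_1+(x_k-\xi)P_2$ has both properties.

For an injection $\pi:[k]\to[m]$, apply the claim to the points $(w_{\pi(i)\nu})_{i=1}^k$, $1\le\nu\le r$. Multiplying by $c_\nu$ and summing over $\nu$ gives
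$$|g(\pi([k]))|\le\sum_T\gamma_T\,|g(\pi(T))| .$$
The $\gamma_T$ do not depend on $\pi$. Take $L^2$ norms over a uniformly random $\pi$, and use the triangle inequality and (3). ∎

The second inequality is analogous to the eigenvalue bound for Hamming balls used in coding theory (see [9]). Here the number of terms plays the role of the degree.

**Lemma 5.** *If $g$ is an $r$-term function on the subsets of $[N]$ and $N\ge2r-1$, then*
$$(N-2r+1)^2\sum_S|g(S)|^2\le4\sum_S|S|\,(N-|S|)\,|g(S)|^2 .$$

*Proof.* Let $(Jg)(S)=(2|S|-N)g(S)$, $u=r-\frac12$ and $v=N-r+\frac12$. We have
$$N^2-4uv=(N-2r+1)^2,\qquad N^2-(2|S|-N)^2=4|S|(N-|S|).$$
So the assertion is equivalent to the $\ell^2$ bound
$$\|Jg\|\le\Lambda\|g\|,\qquad \Lambda=2\sqrt{uv}.$$

We use induction on $N$. If $r=1$, then $|g|$ is constant, so $\|Jg\|^2=N\|g\|^2\le(2N-1)\|g\|^2$. If $N=2r-1$, then $\Lambda=N$ and the bound is trivial.

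Let $r\ge2$ and $N\ge2r$. Multiplying $g(S)$ by $\bar w_{Nr}$ whenever $N\in S$ does not change $|g|$, so we may assume $w_{Nr}=1$. For $T\subseteq[N-1]$ put
$$g_\pm(T)=\frac{g(T\cup\{N\})\pm g(T)}{\sqrt2}.$$
Then $g_+$ is an $r$-term function, $g_-$ is an $(r-1)$-term function, and $\|g\|^2=\|g_+\|^2+\|g_-\|^2$.

If $J'$ is the operator corresponding to $N-1$, then $(Jg)_\pm=J'g_\pm+g_\mp$. By induction,
$$\|(Jg)_\pm\|\le\Lambda_\pm\|g_\pm\|+\|g_\mp\|,\qquad \Lambda_+=2\sqrt{u(v-1)},\quad\Lambda_-=2\sqrt{(u-1)v}.$$
It therefore suffices to show that the entrywise nonnegative matrix $\begin{pmatrix}\Lambda_+&1\\1&\Lambda_-\end{pmatrix}$ has largest eigenvalue at most $\Lambda$. Since $\sqrt y-\sqrt{y-1}\ge1/(2\sqrt y)$, we have
$$\Lambda-\Lambda_+\ge\sqrt{u/v},\qquad\Lambda-\Lambda_-\ge\sqrt{v/u}.$$
Both numbers are positive and their product is at least $1$, as required. ∎

## 5. The exact answer for large $\beta$: proof of Theorem 1(b)

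Let $K=\lceil n/2\rceil$ and $\beta\ge12K$, so that $L(n,\beta)=\beta+2K-4$. By (a), we must show that every $\alpha$ with $q\ge K-2$ is admissible. By (F1) and (F2) we may assume
$$n=2K,\qquad K-2<q<K-1 .$$
Then $\alpha>p>n$. We verify the hypothesis of Proposition 2.

For $m<K$ all the weights $W_k$ are positive. So let $m=K+j$ and $r=K-j$, with $0\le j\le K-2$. We have $W_l>0$ for $l<K$. Lemma 4 and the Cauchy–Schwarz inequality give
$$Q(g)\ge(1-\Sigma)\sum_{l<r}W_lE_l,$$
where
$$\Sigma=\sum_{k=K}^m\sum_{l=0}^{r-1}T_{kl},\qquad T_{kl}=\binom kl^2\binom{k-l-1}{r-1-l}^2\frac{|W_k|}{W_l}.$$
We show that $\Sigma<1$.

Write
$$k=K+i\quad(0\le i\le j),\qquad v=k-r=i+j,\qquad h=k-l\ge v+1 .$$
Then $\binom{k-l-1}{r-1-l}=\binom{h-1}v$, and
$$\binom p{m-k}\Big/\binom p{m-l}=h!\binom{h+j-i}h\prod_{t=l+1}^k\frac1{p-m+t}.$$
Since $K-2<q<K-1$,
$$\left|\binom qk\right|\Big/\binom ql=\frac{l!}{k!}\prod_{t=l}^{k-1}|q-t|\le\frac{l!}{k!}\,(h-i-1)!\,(i+1)!\le\frac{l!}{k!}\,(h-1)!\,.$$
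The last step is the inequality $\binom h{i+1}\ge h$. It holds because either $i=0$, or $j\ge1$ and so $h\ge i+2$. Combining these formulas,
$$T_{kl}\le\frac1h\binom{h-1}v^2\binom{h+j-i}h\prod_{t=l+1}^k\frac t{p-m+t}.$$

The quotient $t/(p-m+t)$ increases with $t$, and $p-m+K=\beta+q-j>12K$. The quotient is therefore at most $1/12$ for $t\le K$, and at most $1/6$ for $K<t\le 2K$. Exactly $i$ factors have $t>K$, so the product is at most $2^i12^{-h}$.

Next, $\binom{h+y}h\big/\binom{h+y-1}h=(h+y)/y\ge2$ for $1\le y\le h$. Also $\binom{h+v}h(5/9)^h(4/9)^v\le1$ by the binomial theorem. Hence
$$2^i\binom{h+j-i}h\le\binom{h+v}h\le\Big(\frac95\Big)^h\Big(\frac94\Big)^v .$$

For fixed $m$, the pair $(v,h)$ determines $(k,l)$. Therefore
$$\begin{aligned}\Sigma&\le\sum_{h\ge1}\frac1h\Big(\frac3{20}\Big)^h\sum_{v=0}^{h-1}\left[\binom{h-1}v\Big(\frac32\Big)^v\right]^2\\&\le\sum_{h\ge1}\frac1h\Big(\frac3{20}\Big)^h\Big(\frac52\Big)^{2h-2}=\frac4{25}\sum_{h\ge1}\frac1h\Big(\frac{15}{16}\Big)^h=\frac4{25}\log16<1 .\end{aligned}$$
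Thus $R(m,r)$ holds, and Proposition 2 applies. ∎

## 6. Dimensions up to seven: proof of Theorem 1(c)

**Lemma 6.** *If $m\ge2$, $p>m-1$, $m-2<q<m-1$ and $\alpha\ge2m-2$, then $R(m,m)$ holds.*

*Proof.* Put $\mu_S=(p)_{m-|S|}(q)_{|S|}$. Then $\mu_{[m]}<0$, and all other $\mu_S$ are positive. An $m$-term function satisfies
$$\sum_Sg(S)\prod_{i\notin S}(-w_{ii})=\sum_{\nu=1}^mc_\nu\prod_{i=1}^m(w_{i\nu}-w_{ii})=0 .$$
By the Cauchy–Schwarz inequality,
$$|g([m])|^2\le\Big(\sum_{S\ne[m]}\mu_S^{-1}\Big)\sum_{S\ne[m]}\mu_S|g(S)|^2 .$$
So it suffices to prove $\sum_{S\subseteq[m]}\mu_S^{-1}\le0$.

Write $x^{\overline k}=x(x+1)\cdots(x+k-1)$. Vandermonde's identity gives
$$\sum_S\mu_S^{-1}=\frac{\sum_k\binom mk(p-m+1)^{\overline k}\,(q-m+1)^{\overline{m-k}}}{(p)_m(q)_m}=\frac{(\alpha-2m+2)^{\overline m}}{(p)_m(q)_m}.$$
The numerator is nonnegative and the denominator is negative. ∎

**Lemma 7.** *If $\beta\in\{1,2\}$ and $4<\alpha<5$, then $R(4,2)$ holds.*

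*Proof.* Here $1<q<2<p$. Put
$$\phi(z_1,\dots,z_4)=\frac1{(\alpha)_4}\sum_{S\subseteq[4]}(p)_{4-|S|}(q)_{|S|}\prod_{i\in S}z_i ,$$
so that $\phi(1,1,1,1)=1$. For a $2$-term function, with $z_i=w_{i1}\bar w_{i2}$,
$$Q(g)=\binom\alpha4\Big(|c_1|^2+|c_2|^2+2\operatorname{Re}\big(c_1\bar c_2\,\phi(z_1,\dots,z_4)\big)\Big).$$
It suffices to show that $|\phi|\le1$ when all $|z_i|=1$.

The polynomial $\phi$ is symmetric and affine in each variable. For such a polynomial, the Grace–Walsh–Szegő theorem [10, Chapter 3] says that if $z_1,\dots,z_4$ lie in a closed disc, then $\phi(z_1,\dots,z_4)=\phi(z,z,z,z)$ for some $z$ in that disc. By the maximum principle, it remains to show that $\varphi(z)=\phi(z,z,z,z)$ satisfies $|\varphi(z)|\le1$ for $|z|=1$.

Vandermonde's identity gives
$$\varphi(z)=\sum_{d=0}^4a_d(z-1)^d,\qquad a_d=\binom4d\frac{(q)_d}{(\alpha)_d}.$$
Let $|z|=1$ and $x=|z-1|^2\in[0,4]$. The numbers $z-1$ and $\bar z-1$ have sum $-x$ and product $x$. Consequently
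$$\begin{aligned}|\varphi(z)|^2=1&+(a_1^2-a_1-2a_2)\,x\\&+(a_2^2+a_2+3a_3+2a_4-a_1a_2-2a_1a_3)\,x^2\\&+(a_3^2-a_3-4a_4+a_1a_3+3a_1a_4-a_2a_3-2a_2a_4)\,x^3\\&+a_4(1-a_1+a_2-a_3+a_4)\,x^4 .\end{aligned}$$
Put $s=\alpha-4\in(0,1)$. Substituting the $a_d$ and factoring each coefficient gives
$$\begin{aligned}1-|\varphi(z)|^2={}&\frac{4s\,pq}{\alpha\,(\alpha)_2}\,x+\frac{6s(1-s)\,(p)_2(q)_2}{(\alpha)_2(\alpha)_4}\,x^2\\&+\frac{-(p)_3(q)_3}{(\alpha)_4^2}\,x^3\Big[4(2-s)(1+s)-(p-3)(3-q)\,x\Big].\end{aligned}$$
(This identity is a terminating case of Bailey's formula for a product of two hypergeometric series.)

The first two terms are nonnegative, and $(p)_3>0>(q)_3$. Finally, $(2-s)(1+s)\ge2$ and $(p-3)(3-q)\le\beta^2/4\le1$. So the bracket is at least $8-4>0$. ∎

*Proof of Theorem 1(c).* Let $Z_n$ be the following statement: $(n-2,\infty)\subseteq\mathcal H(n,\beta)$ for $\beta=0,1$, and also for $\beta=2$ if $n$ is even.

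If $n$ is odd and $\beta\ge1$, then $L(n,\beta)=(n-2)+(\beta-1)$. If $n$ is even and $\beta\ge2$, then $L(n,\beta)=(n-2)+(\beta-2)$. So for $n\geq 3$, (F1) and (F2) show that $Z_n$ implies equality in (a) for every $\beta$.

The statement $Z_2$ is immediate from the $2\times2$ determinant. By Lemma 3, $Z_{n-1}$ implies the case $\beta=0$ of $Z_n$, and it implies all of $Z_n$ when $n$ is odd. It therefore remains to treat $n\in\{4,6\}$ with $\beta\in\{1,2\}$.

By (F1) we can pass from either of these two values of $\beta$ to the other while increasing $\alpha$ by $1$. Together with (F2), this lets us assume $n-2<\alpha<n-1$. We apply Proposition 2.

* For $n=4$ we have $0<q<1<p$. The weights are positive for $m\le1$, and Lemma 6 gives $R(2,2)$.
* For $n=6$ we have $1<q<2<p$. The weights are positive for $m\le2$, Lemma 6 gives $R(3,3)$, and Lemma 7 gives $R(4,2)$.

This proves $Z_3,\dots,Z_7$ and the case $\beta=0$ of $Z_8$. ∎

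## 7. The general upper bound: proof of Theorem 1(d)

Let $a=\lceil2n/3\rceil$. By (F1) and (F2) it suffices to treat
$$\beta=0,\qquad p=q=a-\delta,\qquad 0<\delta<1 .$$
Then $\alpha>2a-2>n-2$. We again verify the hypothesis of Proposition 2.

For $m\le a$ all the weights are positive. Let $m=a+j\le n-2$ with $j\ge1$, let $r=n-m$, and let $g$ be an $r$-term function. Note that $W_k=W_{m-k}$. For $0\le i\le j$ put
$$N_i=a-j+2i,\qquad M_i=\sum_{l=0}^{N_i}\binom{N_i}lE_{j-i+l}.$$
Thus $M_i$ involves the levels from $j-i$ to $a+i$. From $2n\le3a$ we obtain $j\le a/2-2$, and
$$N_0\ge j+4,\qquad N_i-2r+1\ge j+1+2i .\tag{4}$$

**The central levels.** We claim that
$$\sum_{k=j}^aW_kE_k\ge W_aM_0 .\tag{5}$$
The sequence $u_l=W_{j+l}\big/\binom{N_0}l$, $0\le l\le N_0$, is positive and symmetric, and $u_0=W_a$. If $l+1\le N_0-l$, then
$$\frac{u_{l+1}}{u_l}=\frac{j+N_0-l}{j+l+1}\cdot\frac{1-\delta/(N_0-l)}{1-\delta/(l+1)}\ge1 .$$
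Hence $u_l\ge W_a$ for all $l$, which proves (5).

**The outer levels.** Let $1\le i\le j$. Choose disjoint $U,V\subseteq[m]$ with $|U|=j-i$ and $|V|=N_i$. The function $S\mapsto g(U\cup S)$ is an $r$-term function on the subsets of $V$. By (4), Lemma 5 applies to it. Average over $U$ and $V$, and use $l(N-l)\binom Nl=N(N-1)\binom{N-2}{l-1}$ together with (4). This gives
$$M_i\le\frac{4N_i(N_i-1)}{(j+1+2i)^2}\,M_{i-1}.$$
Directly from the definition of the weights,
$$\frac{|W_{a+i}|}{|W_{a+i-1}|}=\frac{(i-1+\delta)(j+1-i)}{(a+i)(N_0+i-\delta)}\le\frac{i\,(j+1-i)}{(a+i)(N_0+i-1)}.$$
We have $N_i\le a+i$. By (4) we also have $N_i-1\le\frac32(N_0+i-1)$. With $y=j+1-i$, it follows that
$$|W_{a+i}|M_i\le\frac{6iy}{(y+3i)^2}\,|W_{a+i-1}|M_{i-1}\le\frac12\,|W_{a+i-1}|M_{i-1},$$
because $(y+3i)^2\ge12iy$. Hence $|W_{a+i}|M_i\le2^{-i}W_aM_0$.

**Conclusion.** We have $E_{j-i}+E_{a+i}\le M_i$ and $W_{j-i}=W_{a+i}$. Together with (5), this gives
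$$Q(g)\ge W_aM_0-\sum_{i=1}^j|W_{a+i}|M_i\ge W_aM_0\Big(1-\sum_{i=1}^j2^{-i}\Big)\ge0 .$$
So $R(m,r)$ holds, and Proposition 2 completes the proof. ∎
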